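\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
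\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Exact regularity of matrix coefficients]{Exact local description of $K$-finite matrix coefficients, and regularity beyond $K$-finite vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22E46; Secondary 43A30, 43A85, 43A90}

\begin{abstract}
Let $(G,K)$ be a compact symmetric pair of any rank. We determine exactly which $K$-finite functions on $G$ are matrix coefficients of unitary representations. Near any point, regular or singular, they are those whose restrictions to the normal slices of the double coset lie in an explicit weighted Fourier algebra. The Hölder exponent conjectured by Dumas is the slowest growth rate of the weight. We then drop both $K$-finiteness and symmetry. For any Lie group $G$, any compact subgroup $K$ and any $g\in G$, we give an explicit number $\kappa(g)$ with the following property: all vectors with $s>0$ Sobolev derivatives along $K$ have coefficients with $s$ Hölder--Zygmund derivatives near $g$ if and only if $s<\kappa(g)$.
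\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a Lie group and $K$ a compact subgroup. A matrix coefficient $f(g)=\langle\pi(g)\xi,\eta\rangle$ of a unitary representation of $G$ is continuous, and in general nothing more. If $\xi$ and $\eta$ are $K$-finite, $f$ is smooth along the double cosets of $K$, and non-commutativity may force some regularity in the transverse directions too. The basic example is the $\frac12$-Hölder estimate for $(SO(3),SO(2))$, on which Lafforgue built his proof of strong property (T) for $SL(3,\R)$ (\cite{Laf}).

Dumas found the optimal Hölder exponent of $K$-finite coefficients, on the set of regular points, for compact symmetric pairs of rank $1$ and for the pairs $(G\times G,G)$ (\cite[Thm. A and B]{Du1}). For a general compact symmetric pair, he conjectured that it is
\begin{equation}\label{eq:conj}
\min_{\zeta\in\fa\setminus\{0\}}\ \sum_{\alpha\in\Sigma^+,\ \alpha(\zeta)\neq0}\frac{m_\alpha}{2},
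\end{equation}
where $\Sigma$ is the restricted root system on the Cartan subspace $\fa$ and $m_\alpha$ are the multiplicities. He later proved the analogous statement for non-compact semisimple groups (\cite{Du2}) and for Cartan motion groups (\cite{Du3}). In the compact case, \cite[Thm. B]{Du2} shows that \eqref{eq:conj} cannot be exceeded and is attained on some open subset of the regular set. These results rest on estimates of spherical functions. For such estimates on compact spaces, see also Clerc \cite{Cle}, Marshall \cite{Mar} and, for characters, Li and Zhang \cite{LZ}.

A Hölder exponent is only a necessary condition, and in higher rank it sees only the worst frequencies. Our first aim is to replace it by a necessary and sufficient condition. The closest earlier results of this kind that we know concern invariant functions at regular points: Gatesoupe's local description of radial Fourier transforms on $\R^n$ (\cite{Gat}), and the work of Ricci on central functions (\cite{Ric}) and of Meaney on spherical functions (\cite{Mea}). Our second aim is to find how much regularity the vectors really need along $K$. This question turns out to have a sharp answer for every pair $(G,K)$.

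\subsection*{Main results}
We write $e^X$ for $\exp X$. For $\nu\geq0$, $C^\nu$ is the Hölder class denoted $C^{(\lfloor\nu\rfloor,\nu-\lfloor\nu\rfloor)}$ in \cite{Du1}. The Zygmund class $C^\nu_*$ equals $C^\nu$ when $\nu>0$ is not an integer.

\begin{definition}
Let $g\in G$, $\fk_1=\fk$ and $\fk_2=\Ad(g)\fk$. For $\zeta\in\fg^*$ vanishing on $\fk_1+\fk_2$, let $B_\zeta$ be the bilinear form $(X,Y)\mapsto\zeta([X,Y])$ on $\fk_1\times\fk_2$. Set
$$\kappa(g)=\tfrac12\min_{\zeta\neq0}\rank B_\zeta,$$
with $\kappa(g)=\infty$ if $\fk_1+\fk_2=\fg$.
\end{definition}

A \emph{compact symmetric pair} consists of a compact connected Lie group $G$ and a subgroup $K\neq G$ with $(G^\sigma)_0\subset K\subset G^\sigma$, for an involutive automorphism $\sigma$. In that case we identify $\fg^*$ with $\fg$ by an inner product invariant under $G$ and $\sigma$. The above $\zeta$ then form the normal space $\fz_g=(\fk_1+\fk_2)^\perp$. If $s_j(\zeta)$ are the singular values of $B_\zeta$, set
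$$w_g(\zeta)=\prod_j(1+s_j(\zeta))^{1/2},\qquad \cA_g=\Big\{u:\fz_g\to\C\ \Big\vert\ \int_{\fz_g}|\hat u(\zeta)|\,w_g(\zeta)\,d\zeta<\infty\Big\}.$$
A function $f$ on $G$ is \emph{$K$-finite} if its translates $h\mapsto f(khk')$, $k,k'\in K$, span a finite-dimensional space. A matrix coefficient is $K$-finite exactly when it can be written with $K$-finite vectors, as one sees by projecting the vectors on $K$-types.

\begin{mainthm}\label{thmA}
Let $(G,K)$ be a compact symmetric pair, $g\in G$ and $f$ a continuous $K$-finite function on $G$. The following are equivalent.
\begin{enumerate}
\item Near $KgK$, $f$ coincides with a $K$-finite matrix coefficient of a unitary representation of $G$.
\item For all $k,k'\in K$, the function $Z\mapsto f(ke^Zgk')$ coincides near $0\in\fz_g$ with an element of $\cA_g$.
\end{enumerate}
\end{mainthm}

At a regular point, $\fz_g$ is a Cartan subspace and $w_g(\zeta)$ is comparable to $\prod_{\alpha\in\Sigma^+}(1+|\alpha(\zeta)|)^{m_\alpha/2}$. Corollary \ref{cor:regular} spells out this case.

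Now let $G$ be any Lie group. Given a unitary representation $(\pi,\cH)$ and an orthonormal basis $(X_i)$ of $\fk$ for an invariant inner product, set $\Lambda_K=(1-\sum_i d\pi(X_i)^2)^{1/2}$. Let $\cH^s$ be the domain of $\Lambda_K^s$, with norm $\|\xi\|_s=\|\Lambda_K^s\xi\|$. It contains the $K$-finite vectors. An \emph{$\cH^s$-coefficient} is a matrix coefficient, of any unitary representation, whose two vectors lie in $\cH^s$.

\begin{mainthm}\label{thmB}
Let $G$ be a Lie group, $K$ a compact subgroup, $g\in G$ and $s>0$.
\begin{enumerate}
\item If $s\neq\kappa(g)$ and $\nu=\min(s,\kappa(g))>0$, every $\cH^s$-coefficient is of class $C^\nu_*$ near $g$. If $G$ is compact, it is of class $C^\nu$ near $g$.
\item If $s\geq\kappa(g)$, some $\cH^s$-coefficient is not of class $C^s_*$ near $g$.
\item If $\kappa(g)<\infty$ and $\nu>s$, some $\cH^s$-coefficient is not of class $C^\nu_*$ near $g$.
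\end{enumerate}
\end{mainthm}

Thus regularity along $K$ passes to all directions without loss if and only if $s<\kappa(g)$. Together, the two theorems settle the Hölder question for compact symmetric pairs.

\begin{mainthm}\label{thmC}
Let $(G,K)$ be a compact symmetric pair and $g\in Ke^HK$ with $H\in\fa$. Then
\begin{equation}\label{eq:kappa}
\kappa(g)=\min_{\zeta\in\fa\setminus\{0\}}\ \sum_{\alpha\in\Sigma^+,\ \alpha(\zeta)\sin\alpha(H)\neq0}\frac{m_\alpha}{2}.
\end{equation}
Every $K$-finite coefficient is $C^{\kappa(g)}$ near $g$, and some $K$-bi-invariant coefficient is not $C^\nu$ near $g$ for any $\nu>\kappa(g)$. For $s>0$ with $s\neq\kappa(g)$, the optimal regularity of $\cH^s$-coefficients near $g$ is $C^{\min(s,\kappa(g))}$. For $s=\kappa(g)>0$, they have every Hölder exponent smaller than $s$, but need not be $C^s$.
\end{mainthm}

At regular points \eqref{eq:kappa} is \eqref{eq:conj}. So Theorem \ref{thmC} contains \cite[Thm. A and B]{Du1} and the conjecture of that paper, and it shows that $K$-finiteness can be replaced there by the hypothesis $s>\kappa(g)$, which is sharp. We do not determine the optimal exponent of $K$-finite coefficients for non-symmetric pairs. It is at least $\kappa(g)$, and can be larger (Remark \ref{rem:nonsym}).

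\subsection*{Organisation of the paper}
Section \ref{sec:prelim} recalls standard facts and computes $w_g$. In Section \ref{sec:sym} we prove Theorem \ref{thmA}, using no formula for spherical functions. The main step is Proposition \ref{prop:loc}, obtained by comparing a first order system on $G$ with a constant coefficient system on $\fz_g$. The system is given by the Casimir operator of a tensor product, as in Kostant \cite{Kos}. The idea of deriving uniform estimates from first order systems is familiar from Dunkl and Heckman--Opdam theory (\cite{Opd}, \cite{Lan}).

In Section \ref{sec:general} we prove Theorem \ref{thmB} and deduce Theorem \ref{thmC}. We combine the classical $L^2$ argument for Radon transforms with rotational curvature (\cite[Ch. XI]{Ste}) with a two-parameter rescaling, in the spirit of the nilpotent approximation of Rothschild and Stein \cite{RS}.

\section{Preliminaries}\label{sec:prelim}
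\subsection{Hölder spaces}
For $\nu\in\R$, let $C^\nu_*=B^\nu_{\infty,\infty}$, so that $C^\nu\subset C^\nu_*$ for $\nu\geq0$. Let $\Delta_h^m$ be the $m$-th finite difference with step $h$. We use the following standard facts (\cite[\S2.5]{Tri}, \cite[Ch. 13]{Tay}). They hold locally, with control of the norms on smaller open sets.
\begin{enumerate}
\item[(H1)] For $0<\nu<m$, a bounded continuous function $u$ is $C^\nu_*$ if and only if $|\Delta^m_hu|\leq C|h|^\nu$. It suffices to take $h$ parallel to the coordinate axes.
\item[(H2)] If $0<\nu<m$ and $|\partial^\beta u_j|\leq2^{j(|\beta|-\nu)}$ for $|\beta|\leq m$ and $j\in\N$, then $|\Delta_h^m\sum_ju_j|\leq C|h|^\nu$.
\item[(H3)] For $\nu\in\N$, $\|u\|_{C^\nu}^2\leq C\|u\|_{C_*^{\nu-2}}\|u\|_{C_*^{\nu+2}}$. For a second order elliptic operator $P$, $\|Pu\|_{C_*^{\nu-2}}\leq C\|u\|_{C^\nu_*}$ and $\|u\|_{C_*^{\nu+2}}\leq C(\|Pu\|_{C^\nu_*}+\|u\|_{C^\nu_*})$.
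\end{enumerate}

\subsection{Oscillatory integrals}
The next lemma is Hörmander's estimate (\cite{Hor}, \cite[Ch. IX, \S1]{Ste}). One reduces it to the non-degenerate scalar case by a partition of unity, by freezing the extra variables, and by expanding in an orthonormal basis of $\cH$.

\begin{lem}\label{lem:hor}
Let $\varphi(u,v)$ be real and smooth near a compact set $S\subset\R^{n_1}\times\R^{n_2}$, with $\rank\partial_u\partial_v\varphi\geq r$ on $S$. There are $C,n$ such that, for $R\geq1$, $a$ smooth and supported in $S$, and $\psi_i\in L^2(\R^{n_i};\cH)$,
$$\Big|\iint e^{iR\varphi(u,v)}a(u,v)\langle\psi_2(v),\psi_1(u)\rangle\,du\,dv\Big|\leq CR^{-r/2}\|a\|_{C^n}\|\psi_1\|_2\|\psi_2\|_2.$$
The constants are uniform if $\varphi$ depends smoothly on a parameter in a compact set.
\end{lem}

\subsection{Compact symmetric pairs}\label{sec:roots}
Let $(G,K)$ be a compact symmetric pair and $\fg=\fk\oplus\fp$. Let $\fa$ be maximal abelian in $\fp$, and $\mathfrak m$ its centraliser in $\fk$. We regard roots as real linear forms. We have $\fk=\mathfrak m\oplus\bigoplus_{\Sigma^+}\fk_\alpha$ and $\fp=\fa\oplus\bigoplus_{\Sigma^+}\fp_\alpha$, and there are isometries $J:\fk_\alpha\to\fp_\alpha$ with
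$$[H,X]=\alpha(H)JX,\qquad [H,JX]=-\alpha(H)X\qquad(H\in\fa,\ X\in\fk_\alpha).$$

Replacing $g$ by $kgk'$ only conjugates $\fz_g$ and $w_g$ by $k$. Since $G=K\exp(\fa)K$, we may assume $g=e^H$ with $H\in\fa$, and we drop the index $g$. Set $K_1=K$, $K_2=gKg^{-1}$, $L=K_1\cap K_2$ and $\Sigma_0=\{\alpha\in\Sigma\mid\alpha(H)\in\pi\Z\}$. As $\Ad(g)$ rotates $\fk_\alpha\oplus\fp_\alpha$ by the angle $\alpha(H)$, we get
$$\fl=\mathfrak m\oplus\bigoplus_{\Sigma_0^+}\fk_\alpha,\qquad\fz=\fp\cap\Ad(g)\fp=\fa\oplus\bigoplus_{\Sigma_0^+}\fp_\alpha.$$
The orthogonal complement of $\fl\oplus\fz$ is $\fq=\fk_1'\oplus\fk_2'$, where $\fk_1'=\bigoplus_{\Sigma^+\setminus\Sigma_0}\fk_\alpha$ and $\fk_2'=\Ad(g)\fk_1'$.

We have $[\fz,\fz]\subset\fl$ and $[\fl,\fz]\subset\fz$. So $\fl\oplus\fz$ is a compact symmetric Lie algebra, with Cartan subspace $\fa$ and root system $\Sigma_0$. Hence $\fz=\Ad(L)\fa$, and for $L$-invariant $\Theta\geq0$ (\cite[Ch. I, Thm. 5.17]{Hel}),
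\begin{equation}\label{eq:weyl}
\int_\fz\Theta(\zeta)\,d\zeta=c\int_\fa\Theta(\zeta)\prod_{\alpha\in\Sigma_0^+}|\alpha(\zeta)|^{m_\alpha}\,d\zeta.
\end{equation}

For $\zeta\in\fa$ and $X\in\fk_\alpha$, $X'\in\fk$, we have
$$B_\zeta(X,\Ad(g)X')=\langle[\zeta,X],\Ad(g)X'\rangle=\alpha(\zeta)\sin\alpha(H)\,\langle X,X'\rangle,$$
and $B_\zeta(\mathfrak m,\cdot)=0$. The singular values of $B_\zeta$ are $L$-invariant functions of $\zeta\in\fz$. This proves \eqref{eq:kappa}, and gives
$$w(\zeta)=\prod_{\alpha\in\Sigma^+}(1+|\alpha(\zeta)\sin\alpha(H)|)^{m_\alpha/2}\qquad(\zeta\in\fa).$$

For $\zeta\in\fg$, let $d(\zeta)$ be the product of $(1+s)^{1/2}$ over the singular values $s$ of $\ad\zeta$. On $\fz$, set $v=d/w^2$. This function is $L$-invariant, and
\begin{equation}\label{eq:v}
v(\zeta)\asymp\prod_{\alpha\in\Sigma_0^+}(1+|\alpha(\zeta)|)^{m_\alpha}\qquad(\zeta\in\fa).
\end{equation}
Singular values are Lipschitz functions of a matrix. So each $\Theta\in\{w,d,v\}$ satisfies
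\begin{equation}\label{eq:moderate}
\Theta(\zeta)\leq C(1+|\zeta-\zeta'|)^C\,\Theta(\zeta').
\end{equation}
In particular, $\cA_g$ is stable under multiplication by $C_c^\infty(\fz)$.

Finally, let $\ft\supset\fa$ be maximal abelian in $\fg$, with a positive system compatible with $\Sigma^+$. We view weights as elements of $\ft$: the weight $\mu$ corresponds to the eigenvalue $i\langle\mu,\cdot\rangle$. Let $(\pi_\lambda,V_\lambda)$ be the irreducible representation of highest weight $\lambda$, and $d_\lambda$ its dimension. By Weyl's formula, $d_\lambda\asymp d(\lambda)$. For $\zeta\in\fg$, let $\zeta^+\in\ft$ be its dominant conjugate, so that $d(\zeta)=d(\zeta^+)$.

\section{\texorpdfstring{$K$}{K}-finite coefficients of compact symmetric pairs}\label{sec:sym}
We keep the notation of Section \ref{sec:roots}. Replacing $f$ by $h\mapsto f(hg)$ moves the point $g$ to the identity. The relevant action becomes that of $U=K_1\times K_2$ by $(k_1,k_2)\cdot h=k_1hk_2^{-1}$.

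\subsection{Equivariant functions}
For a finite-dimensional unitary representation $(\tau,V)$ of $U$, let $\cE_\tau$ be the space of continuous $F:G\to V$ with $F(u\cdot h)=\tau(u)F(h)$. Let $\cE_{\tau,\lambda}$ be the subspace of those $F$ whose components are coefficients of multiples of $\pi_\lambda$. Each $F\in\cE_\tau$ has a Peter--Weyl expansion $F=\sum F_\lambda$ with $F_\lambda\in\cE_{\tau,\lambda}$.

\begin{lem}\label{lem:norm}
The components of $F\in\cE_\tau$ are all matrix coefficients of unitary representations if and only if $\sum_\lambda d_\lambda^{1/2}\|F_\lambda\|_2<\infty$.
\end{lem}
\begin{proof}
A continuous function $\sum_\lambda\Tr(\pi_\lambda(\cdot)T_\lambda)$ is a matrix coefficient if and only if $\sum\|T_\lambda\|_{S_1}<\infty$ (\cite{Eym}). The $L^2$ norm of the term of index $\lambda$ is $d_\lambda^{-1/2}\|T_\lambda\|_{S_2}$. So it suffices to bound $\rank T_\lambda$, independently of $\lambda$, for a component of $F$.

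The range of $T_\lambda$ lies in the sum of the isotypic subspaces of $V_\lambda$ for a finite set of $K_2$-types depending only on $\tau$. By the Iwasawa decomposition, $\fg_\C$ is the sum of $\fk_\C$ and a Borel subalgebra. Hence a highest weight vector of $V_\lambda$ is cyclic for $K$, and $V_\lambda$ embeds in $L^2(K)$. So the multiplicity of a $K$-type is at most its dimension. The same holds for the conjugate group $K_2$.
\end{proof}

The group $U$ acts isometrically on $G$. The stabiliser of the identity is the diagonal copy of $L$, and the normal space to its orbit is $\fz$. By the slice theorem, if $\Omega\subset\fz$ is a small ball centred at $0$, then $U\times_L\Omega$ is diffeomorphic to the open set $\mathcal T=U\cdot\exp\Omega$. For $U$-invariant $\Theta$,
$$\int_{\mathcal T}\Theta=\int_\Omega\Theta(e^Z)\,j(Z)\,dZ,$$
where $j$ is smooth and bounded above and below by positive constants.

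For $F\in\cE_\tau$, set $F^\flat=F\circ\exp|_\Omega$. Then $\|F^\flat\|_2\leq C\|F\|_2$ and
\begin{equation}\label{eq:equiv}
F^\flat(\Ad(l)Z)=\tau(l,l)F^\flat(Z)\qquad(l\in L).
\end{equation}
Conversely, every continuous compactly supported function on $\Omega$ satisfying \eqref{eq:equiv} is $F^\flat$ for some $F\in\cE_\tau$ vanishing outside $\mathcal T$.

Let $R(X)F(h)=\frac{d}{dt}F(he^{tX})|_{t=0}$, and let $X_\fz$ be the orthogonal projection of $X$ on $\fz$. The next lemma says that, on equivariant functions, the slice is flat up to terms of order zero.

\begin{lem}\label{lem:radial}
If $\Omega$ is small enough, then for all $\tau$ and $X\in\fg$ there is a smooth map $b_X:\Omega\to\End(V)$ such that, for all smooth $F\in\cE_\tau$,
$$(R(X)F)\circ\exp=\partial_{X_\fz}F^\flat+b_XF^\flat\quad\text{on }\Omega.$$
\end{lem}
\begin{proof}
Write $t=\ad Z$. At the point $e^Z$, we have $R(e^{-t}Y_1)F=d\tau(Y_1,0)F$ for $Y_1\in\fk_1$, and $R(Y_2)F=-d\tau(0,Y_2)F$ for $Y_2\in\fk_2$. For $X\in\fz$, we have $\partial_XF^\flat(Z)=R\big(\frac{1-e^{-t}}{t}X\big)F(e^Z)$. So it suffices to find smooth maps $Y_i:\Omega\to\fk_i$ with
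$$X-\frac{1-e^{-t}}{t}X_\fz=e^{-t}Y_1(Z)+Y_2(Z).$$

If $X\in\fl$, take $Y_1=0$ and $Y_2=X$. If $X\in\fq$, note that $t$ preserves $\fq$. The map $(Y_1,Y_2)\mapsto e^{-t}Y_1+Y_2$ from $\fk_1'\oplus\fk_2'$ to $\fq$ is invertible at $Z=0$, hence on a small ball. If $X\in\fz$, use the identity
$$1-\frac{1-e^{-t}}{t}=e^{-t}\Big(\frac1t-\frac1{\sinh t}\Big)+\Big(\coth t-\frac1t\Big).$$
Both expressions in parentheses are odd analytic functions of $t$ near $0$, so they map $\fz$ into $\fl=\fk_1\cap\fk_2$.
\end{proof}

\subsection{Localisation in frequency}
We use the convention $\hat u(\zeta)=\int_\fz u(Z)e^{-i\langle\zeta,Z\rangle}dZ$.

\begin{prop}\label{prop:loc}
For all $n\in\N$, all $\tau$ and all $\chi\in C_c^\infty(\Omega)$, there is $C>0$ such that, for all $\lambda$, $F\in\cE_{\tau,\lambda}$ and $\zeta\in\fz$,
$$\big|\widehat{\chi F^\flat}(\zeta)\big|\leq C\,v(\zeta)^{-1/2}(1+|\zeta^+-\lambda|)^{-n}\|F\|_2.$$
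\end{prop}
\begin{proof}
We argue by induction on $n$, for all $\tau$ and $\chi$ at once.

\textbf{Step 1: the case $n=0$.} Let $\mathbb B(\zeta)$ be the open unit ball of $\fz$ centred at $\zeta$. If $\zeta\in\fa$, then $|\alpha(\zeta')|\geq c(1+|\alpha(\zeta)|)$ for all roots $\alpha$ and all $\zeta'$ in a fixed proportion of $\mathbb B(\zeta)\cap\fa$. By \eqref{eq:weyl} and \eqref{eq:v}, the set $\Ad(L)\mathbb B(\zeta)$ has volume at least $c'v(\zeta)$. By invariance, this holds for all $\zeta\in\fz$. This set is covered by the balls of radius $3$ centred at the points of a maximal $2$-separated subset of $\Ad(L)\zeta$. Hence $\mathbb B(\zeta)$ has at least $c''v(\zeta)$ disjoint images under $L$.

Take a radial $\chi_0\in C_c^\infty(\Omega)$ equal to $1$ on the support of $\chi$, and set $u=\chi_0F^\flat$. By \eqref{eq:equiv}, $|\hat u|$ is $L$-invariant. Therefore
$$\|\hat u\|_{L^2(\mathbb B(\zeta))}\leq Cv(\zeta)^{-1/2}\|\hat u\|_2\leq C'v(\zeta)^{-1/2}\|F\|_2.$$
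Now $\widehat{\chi F^\flat}$ is a constant multiple of $\hat\chi*\hat u$, and $\hat\chi$ decays rapidly. Cover $\fz$ by unit balls centred on a lattice, and apply the Cauchy--Schwarz inequality on each ball. With \eqref{eq:moderate}, this gives the case $n=0$.

\textbf{Step 2: a first order system.} Let $(\rho,E)$ be an irreducible representation of $G$, with highest weight $\omega$. Give $\End(E)$ the Hilbert--Schmidt norm. Let $\tilde\tau$ be the representation of $U$ on $V\otimes\End(E)$ given by
$$\tilde\tau(k_1,k_2)(x\otimes T)=\tau(k_1,k_2)x\otimes\rho(k_2)T\rho(k_2)^{-1}.$$
If $F\in\cE_{\tau,\lambda}$, then $F\otimes\Id\in\cE_{\tilde\tau,\lambda}$. For an orthonormal basis $(X_i)$ of $\fg$, set
$$D=-\sum_id\rho(X_i)R(X_i),$$
where $d\rho(X_i)$ acts on $\End(E)$ by left multiplication. Since $\sum X_i\otimes X_i$ is $\Ad(G)$-invariant, $D$ preserves $\cE_{\tilde\tau,\lambda}$, and it is self-adjoint there.

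The operator $D$ comes from $-\sum X_i\otimes X_i$ acting on $V_\lambda\otimes E$. Let $c(\mu)$ be the eigenvalue of the Casimir operator $-\sum X_i^2$ on $V_\mu$. On a component $V_\mu$ of $V_\lambda\otimes E$, $D$ is the scalar $\frac12(c(\mu)-c(\lambda)-c(\omega))$. So $D$ has at most $\dim E$ eigenvalues. The largest is $\langle\omega,\lambda\rangle$, and it occurs only for $\mu=\lambda+\omega$.

Let $\Pi$ be the corresponding spectral projection. By Schur's lemma, its partial trace over $E$ is a scalar, which must be $d_{\lambda+\omega}/d_\lambda$. Thus
\begin{equation}\label{eq:trace}
\Tr_E\big(\Pi(F\otimes\Id)\big)=\frac{d_{\lambda+\omega}}{d_\lambda}\,F,\qquad\text{and}\qquad\frac{d_{\lambda+\omega}}{d_\lambda}\geq1
\end{equation}
by Weyl's formula.

Let $P(\zeta)=-i\,d\rho(\zeta)$. This is a Hermitian matrix whose largest eigenvalue is $\langle\omega,\zeta^+\rangle$. Let $\Phi\in\cE_{\tilde\tau,\lambda}$ satisfy $D\Phi=\mu\Phi$, with $\mu\in\R$. Restrict this equation to the slice using Lemma \ref{lem:radial} for $\tilde\tau$, multiply by $\chi$, and take Fourier transforms. We obtain
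$$(\mu-P(\zeta))\,\widehat{\chi\Phi^\flat}(\zeta)=\widehat{b\,\Phi^\flat}(\zeta),$$
where $b$ is a matrix with entries in $C_c^\infty(\Omega)$, independent of $\lambda$ and $\Phi$.

\textbf{Step 3: the induction.} Assume the result for $n$, and write $\eps_n=v(\zeta)^{-1/2}(1+|\zeta^+-\lambda|)^{-n}$. Applying it to $\tilde\tau$ and to the entries of $b$ gives
\begin{equation}\label{eq:system}
\big|(\mu-P(\zeta))\,\widehat{\chi\Phi^\flat}(\zeta)\big|\leq C\eps_n\|\Phi\|_2.
\end{equation}
Set $t=\langle\omega,\zeta^+-\lambda\rangle$. We claim that
\begin{equation}\label{eq:claim}
|t|\,\big|\widehat{\chi F^\flat}(\zeta)\big|\leq C\eps_n\|F\|_2.
\end{equation}

Suppose $t>0$. Let $\Pi_\zeta\in\End(E)$ be the projection on the top eigenspace of $P(\zeta)$. Every eigenvalue $\mu$ of $D$ satisfies $\langle\omega,\zeta^+\rangle-\mu\geq t$. So \eqref{eq:system} gives $t\,|\Pi_\zeta\widehat{\chi\Phi^\flat}(\zeta)|\leq C\eps_n\|\Phi\|_2$. Sum this over the at most $\dim E$ spectral components $\Phi$ of $F\otimes\Id$. We get $t\,|\widehat{\chi F^\flat}(\zeta)\otimes\Pi_\zeta|\leq C\eps_n\|F\|_2$, and \eqref{eq:claim} follows since $|\Pi_\zeta|\geq1$.

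Suppose $t<0$. Take $\Phi=\Pi(F\otimes\Id)$ and $\mu=\langle\omega,\lambda\rangle$. Then $\mu-P(\zeta)\geq|t|$, so \eqref{eq:system} gives $|t|\,|\widehat{\chi\Phi^\flat}(\zeta)|\leq C\eps_n\|F\|_2$. Taking the trace over $E$ and using \eqref{eq:trace}, we get \eqref{eq:claim} again.

Finally, let $\omega$ run over a finite set of highest weights spanning $\ft$. Then \eqref{eq:claim} and the case $n$ give the case $n+1$.
\end{proof}

\subsection{The local description}
\begin{proof}[Proof of Theorem \ref{thmA}]
For $n>\dim\ft$, we have
\begin{equation}\label{eq:schur}
\sup_\lambda\int_\fz\frac{d\zeta}{v(\zeta)(1+|\zeta^+-\lambda|)^{n}}<\infty,\qquad\sup_\zeta\sum_\lambda\frac1{(1+|\zeta^+-\lambda|)^{n}}<\infty.
\end{equation}
The second bound holds because the $\lambda$ lie in a lattice. For the first, \eqref{eq:weyl} and \eqref{eq:v} bound the integral by a multiple of $\sum_{\lambda'}\int_\fa(1+|\zeta-\lambda'|)^{-n}d\zeta$, where $\lambda'$ runs over the orbit of $\lambda$ under the Weyl group of $G$. Also, by \eqref{eq:moderate}, the ratio $d(\zeta)/d_\lambda$ and its inverse are at most $C(1+|\zeta^+-\lambda|)^C$. Recall that $w=d^{1/2}v^{-1/2}$.

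Let $V$ be the dual of the span of the $U$-translates of $h\mapsto f(hg)$, and let $F(h)\in V$ be evaluation at $h$. Then $F\in\cE_\tau$ for the natural action $\tau$. The components of $F^\flat$ are the linear combinations of the functions in (2).

Assume (1). Since (2) depends only on the values of $f$ near $KgK$, we may assume that $f$ is a coefficient. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near $0$. By Proposition \ref{prop:loc} with $n$ large, and by \eqref{eq:schur},
$$\int_\fz\big|\widehat{\chi F_\lambda^\flat}\big|\,w\leq C\|F_\lambda\|_2\int_\fz\frac{d(\zeta)^{1/2}\,d\zeta}{v(\zeta)(1+|\zeta^+-\lambda|)^n}\leq C'd_\lambda^{1/2}\|F_\lambda\|_2.$$
The right-hand side is summable by Lemma \ref{lem:norm}. So the components of $\chi F^\flat$ lie in $\cA_g$, which is (2).

Assume (2). Finitely many translates span $V^*$. So there is a radial $\chi_0\in C_c^\infty(\Omega)$, equal to $1$ near $0$, such that $u=\chi_0F^\flat$ has components in $\cA_g$. Extend $u$ to $F'\in\cE_\tau$ vanishing outside $\mathcal T$. Then $F'=F$ near the orbit of the identity. Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ on the support of $u$. By Plancherel's formula,
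$$\|F'_\lambda\|_2^2=\langle F',F'_\lambda\rangle=\int_\Omega\big\langle u,\chi j\,(F'_\lambda)^\flat\big\rangle\,dZ=c\int_\fz\Big\langle\hat u,\widehat{\chi j\,(F'_\lambda)^\flat}\Big\rangle\,d\zeta.$$
Proposition \ref{prop:loc} for the cutoff $\chi j$, followed by \eqref{eq:schur}, gives
$$\sum_\lambda d_\lambda^{1/2}\|F'_\lambda\|_2\leq C\int_\fz|\hat u(\zeta)|\,v(\zeta)^{-1/2}\sum_\lambda\frac{d_\lambda^{1/2}}{(1+|\zeta^+-\lambda|)^n}\,d\zeta\leq C'\int_\fz|\hat u|\,w<\infty.$$
By Lemma \ref{lem:norm}, the components of $F'$ are matrix coefficients. This proves (1).
\end{proof}

Matrix coefficients of $G$ form an algebra containing the smooth functions. By a partition of unity, a continuous $K$-finite function is therefore a coefficient if and only if (2) holds at every $g\in G$.

Suppose now, as in \cite[Section 2.4]{Du1}, that $G$ is semisimple and $G/K$ is simply connected. Let $Q\subset\fa$ be the fundamental alcove. Every double coset then contains $e^H$ for a unique $H\in\overline Q$.

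\begin{coro}\label{cor:regular}
A continuous function $\psi$ with compact support in $Q$ equals $f\circ\exp|_Q$ for some $K$-bi-invariant matrix coefficient $f$ if and only if
$$\int_\fa|\hat\psi(\zeta)|\prod_{\alpha\in\Sigma^+}(1+|\alpha(\zeta)|)^{m_\alpha/2}\,d\zeta<\infty.$$
\end{coro}
\begin{proof}
The formula $f(ke^Hk')=\psi(H)$ defines a continuous bi-invariant function, which vanishes near the singular points. For $g=e^H$ with $H\in Q$, we have $\fz=\fa$ and $f(e^Zg)=\psi(H+Z)$ for small $Z$, and $w_g$ is comparable to the weight above. Apply Theorem \ref{thmA} at every point, and use a partition of unity on $Q$.
\end{proof}

\begin{remark}
In higher rank, this is much stronger than a Hölder estimate. For $(SU(2n),Sp(n))$, all multiplicities are $4$ and the exponent \eqref{eq:conj} is $2(n-1)$. Yet the derivative $\prod_{\alpha\in\Sigma^+}\partial_\alpha^2(f\circ\exp)$, which has order $n(n-1)$, is continuous on $Q$ for every $K$-finite coefficient $f$.
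\end{remark}

\subsection{Optimality of the Hölder exponent}
We return to a general compact symmetric pair.

\begin{prop}\label{prop:holder}
Every $K$-finite coefficient is $C^{\kappa(g)}$ near $g$. Some $K$-bi-invariant coefficient is not $C^\nu_*$ near $g$ for any $\nu>\kappa(g)$.
\end{prop}
\begin{proof}
Write $\kappa=\kappa(g)$. On the unit sphere of $\fz$, the $2\kappa$ largest singular values of $B_\zeta$ are bounded below. So $w(\zeta)\geq c(1+|\zeta|)^\kappa$, and $\cA_g\subset C^\kappa$. With $F$ as in the proof of Theorem \ref{thmA}, the map
$$(k_1,k_2,Z)\mapsto F(k_1e^Zk_2^{-1})=\tau(k_1,k_2)F^\flat(Z)$$
is thus $C^\kappa$ for small $Z$. Since $U\times\Omega\to\mathcal T$ is a submersion, the first claim follows.

Choose $\zeta_0\neq0$ with $\rank B_{\zeta_0}=2\kappa$, so that $w(2^j\zeta_0)\leq C2^{j\kappa}$. Set
$$u(Z)=\sum_{j\geq1}j^{-2}2^{-j\kappa}\int_Le^{i2^j\langle\Ad(l)\zeta_0,Z\rangle}\,dl.$$
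Let $\chi\in C_c^\infty(\Omega)$ be radial and equal to $1$ near $0$. Then $\chi u$ is $L$-invariant, and it lies in $\cA_g$ by \eqref{eq:moderate}. By the proof of Theorem \ref{thmA} with $\tau$ trivial, there is a bi-invariant coefficient $f$ with $f(e^Zg)=u(Z)$ near $0$.

Take a Schwartz function $\phi$ such that $\hat\phi$ equals $1$ on the sphere of radius $|\zeta_0|$ and is supported close to it. Then $\int u(2^{-j}Z)\phi(Z)\,dZ=j^{-2}2^{-j\kappa}$. All moments of $\phi$ vanish and $u$ is bounded. So if $u$ were $C^\nu_*$ near $0$, this integral would be $O(2^{-j\nu})$. This is impossible for $\nu>\kappa$.
\end{proof}

\section{Arbitrary pairs and Sobolev vectors}\label{sec:general}
Now $G$ is any Lie group and $K$ any compact subgroup. Fix $g$, and write $\kappa=\kappa(g)$, $K_1=K$ and $K_2=gKg^{-1}$. Replacing $\xi$ by $\pi(g)\xi$, we study $f(h)=\langle\pi(h)\xi,\eta\rangle$ near the identity. The regularity of $\eta$ is measured by $\Lambda_1=\Lambda_K$, and that of $\xi$ by $\Lambda_2=\pi(g)\Lambda_K\pi(g)^{-1}$.

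For $N\in2^\N$, let $\cH_{i,N}$ be the spectral subspace of $\Lambda_i$ for the interval $[N,2N[$. It is $K_i$-invariant, and on it $\|d\pi(Y)\|\leq CN|Y|$ for $Y\in\fk_i$. Hence, for $y\in\fk_i$,
\begin{equation}\label{eq:bernstein}
\|\partial_y^\beta\,\pi(e^y)\xi\|\leq C_\beta N^{|\beta|}\|\xi\|\qquad(\xi\in\cH_{i,N}).
\end{equation}

Let $\mathfrak e_2$ be a complement of $\fk_1\cap\fk_2$ in $\fk_2$, and $\fz$ a complement of $\fk_1+\fk_2$ in $\fg$. Then $(x,z,y)\mapsto e^xe^ze^y$ is a chart on a neighbourhood of $0$ in $\fk_1\times\fz\times\mathfrak e_2$. We identify $\fz^*$ with the annihilator of $\fk_1+\fk_2$. Since $\fk_1$ and $\fk_2$ are subalgebras, $\fk_1\cap\fk_2$ lies in both kernels of $B_\zeta$. So for $\zeta\in\fz^*\setminus\{0\}$, $B_\zeta$ has rank at least $2\kappa$ on $\fk_1\times\mathfrak e_2$.

\subsection{The main estimate}
\begin{prop}\label{prop:main}
Assume $0<\kappa<\infty$, and let $m>\kappa$ be an integer. There are $\delta,C>0$ such that the following holds for all $\pi$, all $M,N\in2^\N$, and all $\eta\in\cH_{1,M}$, $\xi\in\cH_{2,N}$. The function $\phi(z)=\langle\pi(e^z)\xi,\eta\rangle$ on $\fz$ satisfies
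$$|\Delta_h^m\phi(z_0)|\leq C\min(1,MN|h|)^\kappa\,\|\xi\|\,\|\eta\|\qquad(|z_0|\leq\delta,\ h\in\fz).$$
\end{prop}
\begin{proof}
\textbf{Step 1: a product in the wrong order.} For small $x\in\fk_1$, $y\in\mathfrak e_2$ and $z_0,z_1,z_2\in\fz$, define $(X,Z,Y)\in\fk_1\times\fz\times\mathfrak e_2$ by
\begin{equation}\label{eq:wrong}
\big(e^{z_0+z_1}e^ye^{-z_0}\big)\big(e^xe^{z_0+z_2}\big)=e^Xe^Ze^Y.
\end{equation}
If $z_1=z_2=0$ and one of $x,y$ vanishes, then $(X,Z,Y)=(x,z_0,y)$. By Taylor's formula, each of $X-x$, $Z-z_0$ and $Y-y$ therefore has the form
\begin{equation}\label{eq:taylor}
a_1z_1+a_2z_2+a_3(x,y),
\end{equation}
where $a_1,a_2$ are linear maps and $a_3$ is a bilinear map, all depending smoothly on the variables. In the case of $Z-z_0$, the Baker--Campbell--Hausdorff formula shows that at the origin $a_1=a_2=\Id$ and $a_3(x,y)$ is the $\fz$-component of $[y,x]$.

\textbf{Step 2: rescaling.} Replace $(x,y,z_1,z_2)$ by $(\frac xM,\frac yN,\frac{z_1}{MN},\frac{z_2}{MN})$, and set
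$$X'=MX,\qquad Y'=NY,\qquad Z'=MN(Z-z_0).$$
By \eqref{eq:taylor}, these are smooth functions of the new variables $(x,y,z_1,z_2)$ near $0$, of $z_0$ near $0$, and of $(\frac1M,\frac1N)$ in the \emph{closed} square $[0,1]^2$. This makes all the constants below uniform.

By the implicit function theorem, the equation $Z'=z$ has a smooth solution $z_1=\theta(z,y,x,z_2)$ when all the variables and $z_0$ are small. At the origin, for $z_0=0$ and any $(\frac1M,\frac1N)$, we have
$$\partial_{z_2}\theta=-\Id,\qquad\partial_x\theta=0,\qquad\partial_y\theta=0,\qquad\partial_x\partial_y\,\zeta(\theta)=B_\zeta\quad(\zeta\in\fz^*).$$
Consider the phase $\varphi=\zeta(\theta(z,y,x,z_2))$ as a function of $u=(\zeta,y)$ and $v=(z_2,x)$, with $z$ as a further parameter. At the origin, $\partial_u\partial_v\varphi$ is block triangular, with diagonal blocks $-\Id$ and $B_\zeta$. Let $p=\dim\fz$. By compactness, there is $\delta>0$ such that
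\begin{equation}\label{eq:rank}
\rank\partial_u\partial_v\varphi\geq p+2\kappa
\end{equation}
whenever $\frac12\leq|\zeta|\leq2$ and $z_0,z,y,x,z_2$ have norm at most $\delta$. We may also assume that $|X'|,|Y'|,|\theta|\leq1$ there.

\textbf{Step 3: separating the variables.} Let $\gamma_1(y,z_1)$ and $\gamma_2(x,z_2)$ be the two factors on the left of \eqref{eq:wrong}, in the rescaled variables. For $z_1=\theta(z,y,x,z_2)$, that equation gives
\begin{equation}\label{eq:factor}
\phi\Big(z_0+\frac z{MN}\Big)=\big\langle\pi(\gamma_2)\pi(e^{-Y'/N})\xi,\ \pi(\gamma_1)^{-1}\pi(e^{X'/M})\eta\big\rangle.
\end{equation}
By \eqref{eq:bernstein}, after multiplying by a cutoff we can expand in Fourier series:
$$\pi(e^{-Y'/N})\xi=\sum_ke^{i\langle k,Y'\rangle}\xi_k,\qquad\pi(e^{X'/M})\eta=\sum_le^{i\langle l,X'\rangle}\eta_l\qquad(|X'|,|Y'|\leq1).$$
Here $\|\xi_k\|\leq C_n(1+|k|)^{-n}\|\xi\|$ for every $n$, and likewise for $\eta_l$.

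The left side of \eqref{eq:factor} does not depend on $(y,x,z_2)$. Integrate both sides against a fixed smooth function $a_0(y,x,z_2)$ of integral $1$, supported in the ball of radius $\delta$. This writes $\phi(z_0+\frac z{MN})$ as a sum over $k,l$ of terms
$$I(z)=\int a\,\big\langle\psi_2(x,z_2),\psi_1(y,\theta(z,y,x,z_2))\big\rangle\,dy\,dx\,dz_2,\qquad a=a_0\,e^{i\langle k,Y'\rangle-i\langle l,X'\rangle}.$$
Here $\psi_2=\pi(\gamma_2)\xi_k$ and $\psi_1=\pi(\gamma_1)^{-1}\eta_l$, multiplied by fixed cutoffs equal to $1$ on the relevant sets. So $\psi_1,\psi_2$ are continuous with compact support, $\|\psi_2\|_2\leq C\|\xi_k\|$ and $\|\psi_1\|_2\leq C\|\eta_l\|$. Each $C^n$ norm of $a$ grows at most polynomially in $(k,l)$.

\textbf{Step 4: the oscillatory integral.} Take a Littlewood--Paley decomposition $\psi_1=\sum_{j\geq0}\psi_{1,j}$ in the variable $z_1$. It converges uniformly, and gives $I=\sum_jI_j$. For $j\geq1$, Fourier inversion and a dilation give
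$$\psi_{1,j}(y,z_1)=2^{jp/2}\int_{\fz^*}e^{i2^j\zeta(z_1)}b(\zeta)\,\tilde\psi_j(y,\zeta)\,d\zeta,\qquad\|\tilde\psi_j\|_2\leq C\|\psi_1\|_2,$$
where $b$ is a fixed smooth function supported in $\frac12\leq|\zeta|\leq2$. Thus $2^{-jp/2}I_j(z)$ is an integral as in Lemma \ref{lem:hor}, with phase $-\varphi$ and $R=2^j$. Each derivative in $z$ preserves this form and costs at most a factor $2^j$. By \eqref{eq:rank}, there is $n$ such that, for $|z|\leq\delta$ and $|\beta|\leq m$,
$$|\partial_z^\beta I_j(z)|\leq C\,2^{j|\beta|}\,2^{jp/2}\,2^{-j(p+2\kappa)/2}\,\|a\|_{C^n}\|\xi_k\|\|\eta_l\|.$$
The power of $2$ is $2^{j(|\beta|-\kappa)}$. The same bound holds for $j=0$ by the Cauchy--Schwarz inequality.

Apply (H2) and sum over $k,l$. We get $|\Delta_h^m\phi(z_0)|\leq C(MN|h|)^\kappa\|\xi\|\|\eta\|$ when $mMN|h|\leq\delta$. For the other $h$, use $|\phi|\leq\|\xi\|\|\eta\|$.
\end{proof}

\subsection{Regularity of matrix coefficients}
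\begin{proof}[Proof of Theorem \ref{thmB}(1)]
Write $\eta=\sum\eta_M$ and $\xi=\sum\xi_N$, with $\eta_M\in\cH_{1,M}$ and $\xi_N\in\cH_{2,N}$. The sequences $a_M=M^s\|\eta_M\|$ and $b_N=N^s\|\xi_N\|$ have $\ell^2$ norms at most $\|\eta\|_s$ and $\|\xi\|_s$. In our chart,
$$f(e^xe^ze^y)=\langle\pi(e^z)\pi(e^y)\xi,\pi(e^{-x})\eta\rangle.$$
Fix an integer $m>s$, with also $m>\kappa$ if $\kappa$ is finite. By \eqref{eq:bernstein}, the $m$-th differences in $y$ are bounded by
$$C\sum_N\min(1,N|h|)^mN^{-s}b_N\|\eta\|\leq C'|h|^s\|\xi\|_s\|\eta\|_s,$$
and likewise in $x$.

If $\kappa=\infty$, there is no variable $z$. Otherwise, note that $\pi(e^y)$ and $\pi(e^{-x})$ preserve the dyadic subspaces. So Proposition \ref{prop:main} bounds the $m$-th differences in $z$ by
$$C\sum_{M,N}\min(1,MN|h|)^\kappa(MN)^{-s}a_Mb_N.$$
If $s>\kappa$, this is at most $C|h|^\kappa\|a\|_2\|b\|_2$ by the Cauchy--Schwarz inequality. If $s<\kappa$, it equals $C|h|^s\sum\Theta(MN|h|)a_Mb_N$, where $\Theta(t)=\min(t^{\kappa-s},t^{-s})$. The matrix $(\Theta(MN|h|))_{M,N}$ has row and column sums bounded independently of $h$. By Schur's test, we get the bound $C|h|^s\|a\|_2\|b\|_2$.

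By (H1), there is therefore a fixed neighbourhood $O$ of the identity such that
\begin{equation}\label{eq:uniform}
\|f\|_{C^\nu_*(O)}\leq C\|\xi\|_s\|\eta\|_s.
\end{equation}

It remains to treat the case where $G$ is compact and $\nu$ is an integer. Let $P=1-\sum X_i^2$ be the elliptic operator associated with a bi-invariant metric. Decompose $\cH$ into the eigenspaces of $P$, which are $G$-invariant. This gives $f=\sum f_t$ with $Pf_t=tf_t$ and $t\geq1$, where $f_t$ is the coefficient of the components $\xi^{(t)},\eta^{(t)}$. By (H3), on a smaller neighbourhood,
$$\|f_t\|_{C_*^{\nu+2}}\leq Ct\,\|f_t\|_{C^\nu_*(O)},\qquad\|f_t\|_{C_*^{\nu-2}}\leq Ct^{-1}\|f_t\|_{C^\nu_*(O)}.$$
By (H3) again and \eqref{eq:uniform}, $\|f_t\|_{C^\nu}\leq C\|\xi^{(t)}\|_s\|\eta^{(t)}\|_s$ near the identity. The sum over $t$ is at most $C\|\xi\|_s\|\eta\|_s$, so $f$ is $C^\nu$ there.
\end{proof}

\subsection{Optimality of the results}
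Assume $\kappa<\infty$, and let $\lambda$ be the left regular representation on $L^2(G)$. Fix $\zeta\in\fz^*\setminus\{0\}$ with $\rank B_\zeta=r=2\kappa$, and $Z_0\in\fg$ such that $\zeta(Z_0)$ is the number $\pi$. Since $\fk_1\cap\fk_2$ lies in both kernels of $B_\zeta$, there are linear maps $p,q:\fg\to\R^r$ with
$$p(\fk_1)=\R^r,\qquad p(\fk_2)=0,\qquad q(\fk_1)=0,\qquad B_\zeta(X,Y)=-\langle pX,qY\rangle.$$
For $X\in\fk_1+\fk_2$, let $T_X=-\partial_{pX}-i\langle t,qX\rangle$, acting on functions of $t\in\R^r$. If $r=0$, then $\R^r$ is a point of mass $1$.

\begin{lem}\label{lem:packet}
There are linear maps $J_\eps:C_c^\infty(\R^r)\to L^2(G)$, with values in smooth compactly supported functions, such that the following hold as $\eps\to0$, for all $a,b$ and all $X_1,\dots,X_k\in\fk_1+\fk_2$:
\begin{enumerate}
\item $\langle J_\eps a,J_\eps b\rangle\to\langle a,b\rangle$;
\item $\eps^k\,d\lambda(X_1)\cdots d\lambda(X_k)J_\eps a=J_\eps(T_{X_1}\cdots T_{X_k}a)+o(1)$ in $L^2(G)$;
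\item $\lambda(e^{\eps^2Z_0})J_\eps a=-J_\eps a+o(1)$ in $L^2(G)$.
\end{enumerate}
\end{lem}
\begin{proof}
The bilinear form $\beta(W,X)=\frac12\zeta([W,X])+\langle pW,qX\rangle$ on $\fg\times(\fk_1+\fk_2)$ is symmetric on $\fk_1+\fk_2$, by the choice of $p$ and $q$. Extend it to a symmetric form on $\fg$, and set $\varphi(W)=\zeta(W)+\frac12\beta(W,W)$. Take $\chi\in C_c^\infty(\fg)$ equal to $1$ near $0$, and define
$$J_\eps a(e^W)=c_\eps\,e^{i\varphi(W)/\eps^2}\,a(pW/\eps)\,\chi(W/\eps^{3/4}).$$
We choose $c_\eps^{-2}$ to be the multiple of $\eps^{r+\frac34(\dim G-r)}$ for which (1) holds.

In exponential coordinates, $-d\lambda(X)$ is the vector field $X-\frac12[W,X]+O(|W|^2)$. For $X\in\fk_1+\fk_2$, it maps $\varphi$ to $\langle pW,qX\rangle+O(|W|^2)$. On the support of $J_\eps a$, we have $|W|\leq C\eps^{3/4}$ and $|pW|\leq C\eps$. Therefore
$$\eps\,d\lambda(X)J_\eps a=J_\eps(T_Xa)+c_\eps\,e^{i\varphi/\eps^2}b_\eps,$$
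where $b_\eps$ is supported in the same region and $(\eps\partial)^\gamma b_\eps=O(\eps^{1/4})$ for all $\gamma$. Such error terms tend to $0$ in $L^2$, and their class is stable under the operators $\eps\,d\lambda(X)$. This gives (2).

Similarly, $\eps^2d\lambda(Z_0)J_\eps a=-i\pi J_\eps a+o(1)$. Since $d\lambda(Z_0)$ generates a unitary group, (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(2) and (3)]
Suppose that every $\cH^s$-coefficient of $\lambda$ is $C^\nu_*$ near our point, for some $\nu\geq s$. Fix an integer $m>\nu$. For each pair of vectors, (H1) shows that $\eps^{-2\nu}\langle(\lambda(e^{\eps^2Z_0})-1)^m\xi,\eta\rangle$ is bounded for $0<\eps\leq1$. By the Banach--Steinhaus theorem,
$$\big|\langle(\lambda(e^{\eps^2Z_0})-1)^m\xi,\eta\rangle\big|\leq C\eps^{2(\nu-s)}\,\|(\eps\Lambda_2)^s\xi\|\,\|(\eps\Lambda_1)^s\eta\|.$$
Take $\xi=J_\eps a$ and $\eta=J_\eps b$. By Lemma \ref{lem:packet}, the left side tends to $2^m|\langle a,b\rangle|$. The two norms on the right stay bounded, as one sees by comparing with an even power $2k>s$. If $\nu>s$, the choice $a=b\neq0$ gives a contradiction. This proves (3).

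Now let $\nu=s\geq\kappa$. Fix $a$ with integral $1$, supported in the unit ball, and $b_0\in C_c^\infty(\R^r)$ equal to $1$ on that ball. Set $b_j=b_0(2^{-j}\cdot)$ and $b=\sum_{j=1}^nb_j$, so that $\langle a,b\rangle=n$. For any positive self-adjoint operator $P$,
$$\Big\|P^s\sum_jv_j\Big\|^2\leq C\sum_j\Big(2^{-2js}\|v_j\|^2+2^{2j(2k-s)}\|P^{2k}v_j\|^2\Big).$$
This follows from the spectral theorem and the Cauchy--Schwarz inequality, because $\sum_j\frac{(2^jx)^{2s}}{1+(2^jx)^{4k}}$ is bounded for $x\geq0$.

Apply this with $P=\eps\Lambda_1$ and $v_j=J_\eps b_j$. For $X\in\fk_1$, we have $T_X=-\partial_{pX}$. So Lemma \ref{lem:packet} gives $\|v_j\|^2\to C_12^{jr}$ and $\|P^{2k}v_j\|^2\to C_22^{j(r-4k)}$. Since $r=2\kappa\leq2s$,
$$\limsup_{\eps\to0}\|(\eps\Lambda_1)^sJ_\eps b\|^2\leq C\sum_{j=1}^n2^{j(r-2s)}\leq Cn.$$
We conclude that $2^mn\leq C\sqrt n$ for all $n$, which is absurd. This proves (2).
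\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Formula \eqref{eq:kappa} was proved in Section \ref{sec:roots}, and the statement on $K$-finite coefficients is Proposition \ref{prop:holder}. For $\cH^s$-coefficients, the positive statements follow from Theorem \ref{thmB}(1). Optimality follows from Theorem \ref{thmB}(3) if $s<\kappa(g)$, from Theorem \ref{thmB}(2) if $s=\kappa(g)$, and from Proposition \ref{prop:holder} if $s>\kappa(g)$.
\end{proof}

\begin{remark}\label{rem:nonsym}
For non-symmetric pairs, the regularity may keep improving beyond $s=\kappa(g)$, although by Theorem \ref{thmB}(2) it does so only with a loss. Take $G=U(2)$ and $K=\{\mathrm{diag}(1,z)\}$. Then $\dim\fk=1$ and $\dim\fz\geq2$, so $\kappa(g)=0$ everywhere. On the other hand, the inequality of Haagerup and Schlichtkrull \cite{HS} shows that the spherical functions of this pair decay like a power of the highest weight, locally uniformly on a dense open set. So bi-invariant coefficients are Hölder continuous there.
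\end{remark}

\end{document}
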